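# Blind Deconvolution of Modulated Inputs by Unregularized Gradient Descent from a Random Start

Claude

*Autonomous unpublished manuscript*

**Abstract.** An unknown filter of length $M$ is convolved with $N$ unknown inputs of length $Q$. Each input lies in a known $K$-dimensional subspace and is first multiplied by known random signs. We prove that plain gradient descent on the least-squares loss, with a random start and a constant step size, recovers the filter and the inputs exactly once $QN\gtrsim KN+M$, up to logarithmic factors and coherence parameters. The algorithm uses no regularizer, projection, spectral initialization or fresh samples. It converges geometrically after logarithmically many steps and is stable under Gaussian noise. The result holds for every incoherent input from a bandlimited or similar subspace, and for every incoherent subspace when the input coefficients have random signs. In these cases it proves two conjectures of Ahmed.

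The samples are dependent, so the usual leave-one-out argument is unavailable. We replace it by constructing a norm in which the random part of the gradient is a contraction. The same norm shows that alternating least squares converges without projections.

## I. Introduction

We study the recovery of a filter $h_0\in\mathbb C^M$ and inputs $s_1,\dots,s_N\in\mathbb C^Q$ from

$$y_j=h_0\circledast(r_j\odot s_j)+e_j,\qquad j=1,\dots,N. \tag{1}$$

Here $\circledast$ is $L$-point circular convolution with $L\ge\max(Q,M)$, and $\odot$ is the entrywise product. The known vectors $r_j$ have independent uniform $\pm1$ entries, and $e_j$ is noise. The stacked inputs satisfy

$$(s_1,\dots,s_N)=Cx_0,\qquad x_0\in\mathbb C^D,$$

where $C$ is a known $QN\times D$ matrix with orthonormal columns. The main case is $C=I_N\otimes C_0$ with $C_0$ of size $Q\times K$, so that $D=KN$.

Ahmed [1] proposed this model as an implementable substitute for the Gaussian subspaces used in most of blind deconvolution theory. His guarantee concerns gradient descent with a coherence penalty, a projected spectral initialization and a step size inversely proportional to the dimension. It gives relative error $\delta$ when $QN\gtrsim\delta^{-2}(KN^2+M)$, up to logarithms and coherences. He conjectured that recovery is exact and that the penalty is unnecessary, and his experiments suggest that $N^2$ should be $N$.

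For Gaussian subspaces, Ma, Wang, Chi and Chen [2] removed the penalty by comparing the trajectory with trajectories that omit one sample. That argument needs independent samples, and they listed structured Fourier designs as an open problem [2, Sec. 9]. In (1), all Fourier samples of $y_j$ depend on the same signs. This paper gives a method that handles such dependence, together with a random start.

### A. Notations

Put $n=QN$ and $m=LN\ge5$. The index $q$ runs over the $n$ pairs (channel, time), and $\omega$ runs over the $m$ pairs (channel, frequency). We write $\langle a,b\rangle=a^*b$ and $\|\cdot\|$ for the Euclidean or spectral norm. The letter $c$, and the symbols $\lesssim$ and $O(\cdot)$, stand for absolute constants.

Let $F_J$ consist of the first $J$ columns of the unitary $L\times L$ DFT matrix, and let $R$ be the diagonal matrix of all the signs. Define

$$B=\mathbf 1_N\otimes\sqrt L\,F_M,\qquad U=I_N\otimes F_Q,\qquad A=URC .$$

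In the Fourier domain, (1) becomes $\hat y=Bh_0\odot Ax_0+\hat e$. We normalize $\|h_0\|=\|x_0\|=1$. The noise has independent $\mathcal{CN}(0,\sigma^2/m)$ entries, with $\sigma\ge0$. We write it as

$$\hat e=\tau g,\qquad \tau=\sigma\sqrt{n/m},\qquad g\sim\mathcal{CN}(0,I_m/n).$$

### B. Coherence Parameters

Let $\lambda$ be the largest squared norm of a row of $C$, and put

$$\mu^2=\|Bh_0\|_\infty^2,\qquad \nu_C^2=n\lambda/D\ge1 .$$

The parameter $\mu$ is the one in [1], and $\nu_C$ is at most the parameter $\nu_{\max}$ there. We treat two input models.

**(A) Fixed input.** The vector $x_0$ is arbitrary. Put $\nu^2=n\|Cx_0\|_\infty^2$, and let $\Lambda$ be the largest absolute row sum of $CC^*$.

**(B) Random coefficient signs.** Here $x_0=\xi\odot a$, where $a$ is an arbitrary unit vector and $\xi$ has independent uniform signs, unknown to the receiver. Put $\nu^2=\nu_C^2D\|a\|_\infty^2$ and $\Lambda=1$.

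In both models let

$$\rho=\max(\mu^2,\nu^2,\nu_C^2\log m),\qquad \Theta=\rho^3(\Lambda+\log m),\qquad \kappa=\frac{\nu_C^2D+M}{n}=\lambda+\frac Mn .$$

### C. Signal Recovery via Gradient Descent

The loss is $f(h,x)=\|Bh\odot Ax-\hat y\|^2$. Its Wirtinger gradients are

$$\nabla_hf=B^*\big[\overline{Ax}\odot(Bh\odot Ax-\hat y)\big],\qquad \nabla_xf=A^*\big[\overline{Bh}\odot(Bh\odot Ax-\hat y)\big].$$

**Algorithm 1.** Draw $z^0=(h^0,x^0)$ with independent $\mathcal{CN}(0,\gamma^2/d)$ entries, where $d=M+D+\log m$. Iterate $z^{t+1}=z^t-\eta\nabla f(z^t)$.

**Algorithm 2.** Let $h$ be a leading left singular vector of $S=B^*\operatorname{diag}(\hat y)\bar A$. Then minimize $f$ exactly over $x$ and over $h$ in turn.

### D. Main Results

**Theorem 1.** *There are absolute constants $c_1,c_2,\eta_0,\gamma_0>0$ with the following property. Assume model (A) or (B), and*

$$QN\ \ge\ c_1(1+\sigma^2)\,\Theta\,(\nu_C^2D+M)\log^{14}m. \tag{2}$$

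*Let $0<\eta\le\eta_0$ and $1/m\le\gamma\le\gamma_0$. With probability $1-O(m^{-10})$, the iterates of Algorithm 1 satisfy, for all $t\ge t_*=c_2\eta^{-1}\log m$,*

$$\|h^t(x^t)^T-h_0x_0^T\|_F\le\Big(1-\frac\eta2\Big)^{t-t_*}+c_2\,\sigma\sqrt{\frac{\Theta(\nu_C^2D+M)}{LN}}\,\log^6m. \tag{3}$$

*If $\sigma=0$, they converge to $(\alpha h_0,\alpha^{-1}x_0)$ for some $\alpha\neq0$.*

**Theorem 2.** *Under (2), with probability $1-O(m^{-10})$, every subproblem of Algorithm 2 has a unique solution. After $t\ge1$ minimizations, (3) holds with its first term replaced by $(\log m)^{-t}$.*

Both results follow from a statement that mentions no algorithm. Define

$$\begin{aligned}
E_h(x,x',h)&=B^*[\overline{Ax}\odot Ax'\odot Bh]-\langle x,x'\rangle h, & G_h(x)&=B^*[\overline{Ax}\odot g],\\
E_x(h,h',x)&=A^*[\overline{Bh}\odot Bh'\odot Ax]-\langle h,h'\rangle x, & G_x(h)&=A^*[\overline{Bh}\odot g].
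\end{aligned}\tag{4}$$

We call the following vectors *admissible*:

- any fixed $h$ with $\|h\|\le1$ and $\|Bh\|_\infty^2\le\rho$;
- in model (A), any fixed $x$ with $\|x\|\le1$ and $n\|Cx\|_\infty^2\le\rho$;
- in model (B), any $x=\xi\odot a'$ with $a'$ fixed, $\|a'\|\le1$ and $n\lambda\|a'\|_\infty^2\le\rho$.

In particular, $h_0$ and $x_0$ are admissible.

**Theorem 3.** *Let $\varepsilon=c_0\sqrt{\Theta\kappa}\,\log^6m$, where $c_0$ is a large absolute constant, and assume $\varepsilon\le1$. Take any list of at most $m$ admissible vectors. With probability $1-O(m^{-10})$ there are norms on $\mathbb C^M$ and $\mathbb C^D$, both written $\|\cdot\|_\star$, such that:*

1. *$\|v\|\le\|v\|_\star$ for every $v$;*
2. *$\|v\|_\star\le1$ for every $v$ in the list;*
3. *for $E\in\{E_h,E_x\}$, $G\in\{G_h,G_x\}$ and all arguments,*

$$\|E(v_1,v_2,v_3)\|_\star\le\varepsilon\|v_1\|_\star\|v_2\|_\star\|v_3\|_\star,\qquad \|G(v)\|_\star\le\varepsilon\|v\|_\star .$$

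### E. Discussion

**Sample complexity.** For $D=KN$, condition (2) is linear in the number $KN+M$ of unknowns and does not involve the target accuracy. The noise term in (3) is the parametric rate $\sigma\sqrt{(KN+M)/LN}$, up to logarithms and coherences. If $d_0=\|h_0\|\|x_0\|\neq1$, replace $\eta$ by $\eta/d_0$ and $\gamma^2$ by $\gamma^2d_0$. It is enough to know $d_0$ within a constant factor.

**The need for a new norm.** Theorem 3 is false for the Euclidean norm. For $N=1$, some row $\omega$ of $A$ has squared norm at least $K/L$. Let $h$ and $x$ be unit vectors aligned with row $\omega$ of $B$ and of $A$. Then $\langle x,E_x(h,h,x)\rangle\ge KM/L-1$, so a Euclidean contraction would require $L\gtrsim KM$.

**Limitations.** Our powers of the logarithm and of the coherences are larger than those in [1]. As there, the signals are chosen independently of the modulation. For a fixed input in a completely general subspace we only know $\Lambda\le\nu_C\sqrt K$, by Cauchy–Schwarz. In that case Theorem 1 may cost an extra factor of order $\sqrt K$, and we do not know whether this loss is necessary.

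## II. Applications

### A. Channel Protection

Let $N=1$, and let $C$ consist of $K$ consecutive columns of the $Q$-point DFT. Then $\nu_C=1$, and $\Lambda\le2+\log Q$ by (6) below. Thus a fixed bandlimited signal, modulated at rate $Q\gtrsim\rho^3(K+M)\log^{15}L$, is recovered exactly from its noiseless convolution with an unknown $M$-tap channel.

For coded transmission, let $C$ be any coding matrix with $\nu_C=O(1)$. Independent BPSK, QPSK or QAM symbols fall under model (B), after conditioning on their values up to sign. So do Gaussian coefficients in any set of DCT columns, the setting of the phase transition experiments in [1].

### B. Random Mask Imaging

A single image seen through $N$ masks corresponds to $Q=M=L$ and $C=N^{-1/2}\mathbf 1_N\otimes I_L$. Here $\nu_C=\Lambda=1$, so $N\gtrsim\rho^3\log^{15}m$ masks suffice. For two-dimensional convolution with a rectangular filter support, the only change in the proof is that the bound (6) is squared. This costs one more logarithm.

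### C. Passive Imaging

Take $M=L$, so that $h_0$ is a source with no support constraint, and let the $s_j$ be the channel responses. Up to logarithms and coherences, (2) asks for $Q\gtrsim K$ and $QN\gtrsim L$. The bound in [1] needs $Q\gtrsim KN$, which becomes more demanding as receivers are added.

### D. Other Related Work

For Gaussian subspaces, recovery is known by convex programming [3], regularized descent [4], and unregularized descent from a spectral start [2], [5]. Random starts were analyzed for Gaussian phase retrieval [6] and for a Gaussian bilinear model [7]. The unregularized results all use leave-one-out arguments. The alternating method in [8] projects onto spectrally flat signals.

For a single image and many masks, exact recovery is known by lifting [9], [10] and, when the filter is invertible, by linearization [11]. The recent extension of [1] to demixing [12] keeps the factor $\delta^{-2}$ and leaves exact recovery open.

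Several of our tools come from elsewhere. Tree and diagram expansions of iterative algorithms appear in [13]–[16], mostly to find limiting dynamics. Bounds for sums indexed by graphs of matrices, and the role of bridges in them, are due to Bai and Silverstein and to Mingo and Speicher; see [17]. Comparing two trajectories near a saddle is an idea from [18], and the approximate conservation of $\|h\|^2-\|x\|^2$ is from [19]. Our contribution is the norm of Theorem 3 and the estimate in Lemma 1 that produces it.

## III. Proofs

### A. Preliminaries

By (4), $\nabla f=\Phi+\Delta$, where

$$\begin{aligned}
\Phi(z)&=\big(\|x\|^2h-\langle x,x_0\rangle h_0,\ \ \|h\|^2x-\langle h,h_0\rangle x_0\big),\\
\Delta(z)&=\big(E_h(x,x,h)-E_h(x,x_0,h_0)-\tau G_h(x),\ \ E_x(h,h,x)-E_x(h,h_0,x_0)-\tau G_x(h)\big).
\end{aligned}\tag{5}$$

Each map in (4) is conjugate-linear in its first argument and linear in the others. Put $\varepsilon'=(1+\tau)\varepsilon$. Under (2), $\varepsilon'\log m$ is as small a constant as we wish. The noise term in (3) is a constant times $\varepsilon\tau$.

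For $J\le L$ and $0<|\ell|\le L/2$, the sum $\sum_{i<J}e^{2\pi\mathrm i\ell i/L}$ has modulus at most $L/(2|\ell|)$. Hence

$$\frac1L\sum_{\ell=0}^{L-1}\Big|\sum_{i<J}e^{2\pi\mathrm i\ell i/L}\Big|\le\Lambda_B:=2+\log L. \tag{6}$$

So the absolute row sums of $BB^*$ are at most $m\Lambda_B$.

### B. Proof Strategy

A *tree vector of order $k$* is a vector obtained from admissible vectors by a formal expression with $k$ applications of the maps (4). Applications are called *nodes*, and the admissible arguments are called *leaves*.

The map $\Phi$ only forms linear combinations of existing vectors. Therefore every iterate is a linear combination of tree vectors, although with complicated random coefficients. We show that tree vectors decay geometrically with their order, and we take the convex hull of the rescaled tree vectors as a unit ball. The coefficients then need only deterministic bounds.

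### C. Key Conditions

**1) Decay of tree vectors.** Since $g$ is symmetric, we may write $g=\zeta\odot b$, where $\zeta$ is a vector of uniform signs independent of $b$.

**Lemma 1.** *Assume $\kappa\le1$, and fix $b$ with $n\|b\|_\infty^2\le12\rho$. Every tree vector $W$ of order $k\ge1$ satisfies*

$$\mathbb E\|W\|^2\le(c\,k^8\,\Theta\,\kappa)^k .$$

Appendix A deduces Theorem 3 from this lemma, and Appendix B proves the lemma.

For the next two lemmas, assume the conclusion of Theorem 3 for a list containing $h_0$ and $x_0$, and assume $\varepsilon'\le1$. Put $\|z\|_\star=\max(\|h\|_\star,\|x\|_\star)$ and $\mathcal K=\{\|z\|_\star\le3\}$.

**2) Regularity.**

**Lemma 2.** *On $\mathcal K$, in the norm $\|\cdot\|_\star$, the map $\Phi$ is $O(1)$-Lipschitz and $\Delta$ is $O(\varepsilon')$-Lipschitz. Both vanish at $0$. At any point $(\alpha h_0,\alpha^{-1}x_0)\in\mathcal K$ we have $\|\Delta\|_\star=O(\varepsilon\tau)$.*

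*Proof.* Apply Theorem 3 and $|\langle v,v'\rangle|\le\|v\|_\star\|v'\|_\star$ to (5), varying one argument at a time. At $(\alpha h_0,\alpha^{-1}x_0)$ the $E$ terms cancel, by linearity in their last two arguments. ∎

**3) Balance.**

**Lemma 3.** *If $\eta$ is below a small absolute constant and $z^s,\dots,z^t\in\mathcal K$, then $\|h\|^2-\|x\|^2$ changes by $O(\eta)$ between times $s$ and $t$.*

*Proof.* By Lemma 2, the real Hessian of $f$ has $\star$-operator norm $O(1)$ on $\mathcal K$. Any operator norm bounds the eigenvalues, and the Hessian is symmetric. So its spectral norm is also $O(1)$.

The set $\mathcal K$ is convex and $\nabla f(0)=0$. Hence $|f(z)-f(0)|=O(1)$ on $\mathcal K$, and $f(z^{i+1})\le f(z^i)-\eta\|\nabla f(z^i)\|^2$. It follows that

$$\sum_{i=s}^{t-1}\eta^2\|\nabla f(z^i)\|^2=O(\eta).$$

Finally, $\langle h,\nabla_hf\rangle=\langle x,\nabla_xf\rangle$. So one step changes $\|h\|^2-\|x\|^2$ by exactly $\eta^2(\|\nabla_hf\|^2-\|\nabla_xf\|^2)$. ∎

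### D. Proof of Theorem 1

We use two small absolute constants: first $\delta$, and then $\theta$, small in terms of $\delta$. Implied constants depend on neither unless a subscript says so. Take $\eta_0=\delta$ and $\gamma_0=\theta$, and take $c_1$ so large that $\varepsilon'\log m\le\theta$.

Decompose $h=\alpha h_0+h_\perp$ and $x=\beta x_0+x_\perp$ orthogonally. A superscript $+$ denotes the next iterate.

**Step 0: the norm.** Gaussian tail bounds show that, with probability $1-O(m^{-10})$, we have $|\alpha^0|\le c\gamma$ and the vectors $h^0_\perp/(c\gamma)$ and $x^0/(c\gamma)$ are admissible. Indeed:

- both $h^0_\perp$ and $x^0$ have norm $O(\gamma)$;
- the entries of $Bh^0_\perp$ have variance at most $\gamma^2$;
- the entries of $Cx^0$ have variance at most $\gamma^2\nu_C^2/n$;
- in model (B), $x^0=\xi\odot a'$ with $a'$ Gaussian and independent of $\xi$, and the entries of $a'$ have variance at most $\gamma^2/D$.

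Condition on these two vectors (on $a'$ in place of $x^0$ in model (B)). Apply Theorem 3 to them together with $h_0$ and $x_0$. The resulting norms do not depend on $\alpha^0$, which remains an independent Gaussian.

On $\mathcal K$, (5) gives

$$\alpha^+=\alpha+\eta(\bar\beta-\|x\|^2\alpha)+O(\eta\|\Delta\|_\star),\qquad
\|h_\perp^+\|_\star\le(1-\eta\|x\|^2)\|h_\perp\|_\star+O(\eta\|\Delta\|_\star). \tag{7}$$

The same relations hold with $(h,\alpha)$ and $(x,\beta)$ exchanged.

**Step 1: leaving the origin.** Put

$$u=\frac{\alpha+\bar\beta}2,\qquad v=\frac{\alpha-\bar\beta}2,\qquad w=\max(|v|,\|h_\perp\|_\star,\|x_\perp\|_\star).$$

Then $\max(|u|,w)$ is a real norm, equivalent to $\|z\|_\star$ with absolute constants. Let $t_0=\lceil30\eta^{-1}\log m\rceil$, and let $t_1$ be the first time at which $|u|>\delta$.

We claim that $w=O(\theta)$ up to time $\min(t_0,t_1)$. Suppose inductively that $\max(|u|,w)\le\delta$ at all earlier times. By (7), the norms of $h_\perp$ and $x_\perp$ are at most $O(\gamma+t_0\eta\varepsilon')=O(\theta)$. The identity $|\beta|^2\alpha-|\alpha|^2\bar\beta=-2\alpha\bar\beta\bar v$ then gives

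$$v^+=(1-\eta)v+\eta\alpha\bar\beta\,\bar v+O(\eta\theta).$$

Since $|\alpha\beta|\le4\delta^2\le1/2$, we get $|v|=O(\theta)$. This closes the induction.

On the convex region $\max(|u|,w)\le\delta$, one step equals the linear map

$$(u,v,h_\perp,x_\perp)\mapsto\big((1+\eta)u,\ (1-\eta)v,\ h_\perp,\ x_\perp\big)$$

plus a remainder with Lipschitz constant $O(\eta(\delta^2+\varepsilon'))\le\eta/2$.

Consider two values of $\alpha^0$ in the disc $|\alpha^0|\le c\gamma$ for which $t_1>t_0$. Let $\partial z$ be the difference of the two trajectories. Initially $w(\partial z)=|\partial u|=|\partial\alpha^0|/2$. Whenever $w(\partial z)\le|\partial u|$, we have

$$|\partial u^+|\ge(1+\eta/2)|\partial u|\ge w(\partial z^+).$$

Hence $2\delta\ge(1+\eta/2)^{t_0}|\partial\alpha^0|/2\ge m^{10}|\partial\alpha^0|/2$. The values of $\alpha^0$ in the disc with $t_1>t_0$ therefore form a set of diameter $O(m^{-10})$. The density of $\alpha^0$ is at most $d/(\pi\gamma^2)\le m^3$. So $t_1\le t_0$ with probability $1-O(m^{-10})$.

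**Step 2: approaching the solutions.** At time $t_1$ we have $\delta<|u|\le2\delta$ and $w=O(\theta)$. Run the iteration $z\mapsto z-\eta\Phi(z)$ from $(uh_0,\bar ux_0)$. It keeps this form, with

$$u^+=u+\eta(1-|u|^2)u.$$

So $|u|$ increases, stays at most $1$, and exceeds $1-\delta$ within $O_\delta(1/\eta)$ steps.

By Lemma 2, the $\star$-distance between this trajectory and the true one obeys $\mathrm{dist}^+\le(1+O(\eta))\,\mathrm{dist}+O(\eta\varepsilon')$ while both lie in $\mathcal K$. During these steps it therefore stays below $O_\delta(\theta)\le\delta$. Define

$$\mathcal E=|\alpha\beta-1|+\|h_\perp\|_\star+\|x_\perp\|_\star .$$

We have reached a time $t_2\le c_2\eta^{-1}\log m$ at which $\mathcal E\le c_3\delta$ and $|\alpha|,|\beta|=1+O(\delta)$, where $c_3$ is absolute.

**Step 3: geometric convergence.** We show by induction that $\mathcal E\le c_3\delta$ and $|\alpha|^2,|\beta|^2\in[0.9,1.1]$ for all $t\ge t_2$.

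Under these bounds $\|z\|_\star\le2$, so $z^+\in\mathcal K$. Also, $z$ is within $O(\mathcal E)$ of $(\alpha h_0,\alpha^{-1}x_0)$. Lemma 2 gives $\|\Delta(z)\|_\star=O(\varepsilon'\mathcal E+\varepsilon\tau)$. From (7),

$$\alpha^+\beta^+-1=\big(1-\eta(|\alpha|^2+|\beta|^2)\big)(\alpha\beta-1)+O\big(\eta(\mathcal E^2+\|\Delta\|_\star)\big).$$

Adding the bounds for $h_\perp^+$ and $x_\perp^+$ in (7), we obtain

$$\mathcal E^+\le(1-\eta/2)\,\mathcal E+O(\eta\varepsilon\tau). \tag{8}$$

Since $\varepsilon\tau\le\theta$, this gives $\mathcal E^+\le c_3\delta$. Lemma 3, applied from time $t_2$, gives $|\alpha^+|^2-|\beta^+|^2=O(\delta)$. Together with $|\alpha^+\beta^+|=1+O(\delta)$, this closes the induction.

Now $\|hx^T-h_0x_0^T\|_F=O(\mathcal E)$, so iterating (8) proves (3). If $\sigma=0$, the steps have norm $O(\eta\mathcal E)$ and are summable. The iterates then converge to a point where $\mathcal E=0$. ∎

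### E. Proof of Theorem 2

Apply Theorem 3 to $h_0$ and $x_0$. By (4),

$$S\bar x=\langle x,x_0\rangle h_0+E_h(x,x_0,h_0)+\tau G_h(x),\qquad
S^T\bar h=\langle h,h_0\rangle x_0+E_x(h,h_0,x_0)+\tau G_x(h).$$

Hence $SS^*=h_0h_0^*+H$, where $H$ has $\star$-operator norm $O(\varepsilon')$. As $H$ is Hermitian, its spectral norm is also $O(\varepsilon')$. The top eigenvalue of $SS^*$ is therefore $\varsigma=1+O(\varepsilon')$.

A corresponding eigenvector satisfies $\varsigma h=\alpha h_0+Hh$. This gives $\|h\|_\star\le2|\alpha|$, and then $\|h_\perp\|_\star=O(\varepsilon'|\alpha|)$.

Rescaling an iterate does not change the later products $hx^T$. So consider $h=h_0+h_\perp$ with $\|h_\perp\|_\star\le1$, and put $\beta=\|h\|^{-2}\in[1/2,1]$. The normal equation for $x$ can be written as

$$\big(\|h\|^2I+E_x(h,h,\cdot)\big)(x-\beta x_0)=E_x(h,h_0-\beta h,x_0)+\tau G_x(h).$$

By a Neumann series, the operator on the left has an inverse of $\star$-norm at most $2$. Also $\|h_0-\beta h\|_\star\le2\|h_\perp\|_\star$. Thus $x$ is unique, and

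$$\|x-\beta x_0\|_\star=O\big(\varepsilon(\|h_\perp\|_\star+\tau)\big),\qquad \|hx^T-h_0x_0^T\|_F=O(\|h_\perp\|_\star+\varepsilon\tau).$$

After rescaling, $x=x_0+x_\perp$ with $\|x_\perp\|_\star=O(\varepsilon(\|h_\perp\|_\star+\tau))$. The update of $h$ is symmetric. After $t$ minimizations the error is therefore at most $(c\varepsilon')^t+O(\varepsilon\tau)$, and $c\varepsilon'\le1/\log m$ by (2). ∎

## IV. Conclusion

For the input models treated here, random signs are enough for unmodified gradient descent to solve blind deconvolution from a random start, at a sample size nearly linear in the number of unknowns. Two questions remain. One is whether $\Lambda$ can be removed for fixed inputs. The other is how far the powers of $\rho$ and $\log m$ can be reduced.

## Appendix

### A. Proof of Theorem 3

Enlarge the list by the standard basis of $\mathbb C^M$ and by $n^{-1/2}$ times the standard basis of $\mathbb C^D$. In model (B), multiply the latter vectors entrywise by $\xi$. The new vectors are admissible. In each space, their absolutely convex hull contains the Euclidean ball of radius $1/m$. We use only leaves from the enlarged list, which has at most $3m$ members.

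With probability at least $1-m^{-11}$ we have $n\|b\|_\infty^2\le12\log m\le12\rho$. Fix such a $b$.

A tree vector $W$ of order $k$ is a polynomial of degree at most $4k$ in the signs $r,\zeta,\xi$. The hypercontractive inequality [20, Thm. 9.21] states that a real polynomial $P$ of degree $j$ in independent signs satisfies $\|P\|_{L^p}\le(p-1)^{j/2}\|P\|_{L^2}$ for $p\ge2$. Apply it to the real coordinates of $W$ and use Minkowski's inequality. With Lemma 1, this gives

$$(\mathbb E\|W\|^p)^{1/p}\le p^{2k}(ck^8\Theta\kappa)^{k/2}.$$

Take $p=20\log m$. By Markov's inequality, $\|W\|$ exceeds $e^k$ times this bound with probability at most $m^{-20k}$.

An expression of order $k$ is a word of length at most $4k$ in prefix notation. So there are at most $(3m+5)^{4k}\le m^{8k}$ such expressions. Put $k_0=\lceil\log_2m\rceil$. If $c_0$ is large enough, a union bound shows that with probability $1-O(m^{-10})$,

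$$\|W\|\le(\varepsilon/2)^k\quad\text{for all tree vectors of order }k\le3k_0+1. \tag{9}$$

Call $\varepsilon^{-k}W$ an *atom* if $W$ has order $k$ with $0\le k\le k_0$. In each space, let $\|\cdot\|_\star$ be the norm whose unit ball is the absolutely convex hull of the atoms. Assertion 1 follows from (9). Assertion 2 holds because leaves are atoms.

It suffices to check assertion 3 on atoms. Applying a map from (4) to atoms gives $\varepsilon\cdot\varepsilon^{-k}W$, where $W$ has order $k\le3k_0+1$. If $k\le k_0$, this is $\varepsilon$ times an atom. If $k>k_0$, its Euclidean norm is at most $\varepsilon2^{-k}\le\varepsilon/m$, so it lies in $\varepsilon$ times the hull of the leaves. In both cases its $\star$-norm is at most $\varepsilon$. ∎

### B. Proof of Lemma 1

We use two classical facts.

*Grothendieck's inequality, in dual form* [21]. Suppose $X_{ii'}=\langle v_i,v'_{i'}\rangle$ with $\|v_i\|\,\|v'_{i'}\|\le s$ for all $i,i'$. Then $X=\sum_l\gamma_l\phi_l\psi_l^T$, with $\|\phi_l\|_\infty,\|\psi_l\|_\infty\le1$ and $\sum_l|\gamma_l|\le2s$.

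*Ear decomposition* [22]. An ear is a path or cycle whose inner vertices have degree two. A connected bridgeless multigraph with $V$ vertices and $E$ edges reduces to one vertex by deleting $E-V+1$ ears in succession. Each deletion removes the edges and inner vertices of the ear.

**Step 1: expanding the square.** We have $r_q^2=1$, and the nonzero entries of $U$ have modulus $L^{-1/2}$. So the terms subtracted in (4) are exactly the diagonal terms:

$$\begin{aligned}
E_h(x,x',h)&=B^*\Big[(Bh)_\omega\sum_{q\ne q'}\overline{U_{\omega q}r_q(Cx)_q}\;U_{\omega q'}r_{q'}(Cx')_{q'}\Big]_\omega,\\
E_x(h,h',x)&=C^*\Big[\sum_\omega\sum_{q'\ne q}\overline{U_{\omega q}r_q(Bh)_\omega}\;(Bh')_\omega\,U_{\omega q'}r_{q'}(Cx)_{q'}\Big]_q .
\end{aligned}$$

Every node thus has one frequency index $\omega$, two *filter legs* and two *slots*. We suppress complex conjugations in describing them.

- A filter leg is an input or output in $\mathbb C^M$. A $G$ node has only one, and we give it a dummy second leg with factor $1$.
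- A *modulation slot* is an input or output in $\mathbb C^D$. It has its own index $q$ and the factor $U_{\omega q}r_q$. An $E$ node has two, and their indices must differ.
- A $G$ node has one modulation slot and one *noise slot*. The noise slot has its own index $\omega'$, the factor $\mathbf 1\{\omega=\omega'\}\zeta_{\omega'}$, and the leaf $b_{\omega'}$.

The quantity $\|W\|^2=W^*W$ is a sum over all indices of two copies of the expression. Its $2k$ nodes are joined into one tree by $2k-1$ edges, one of which joins the two outputs. Let $k_h$ of these be *filter edges*, which carry $BB^*$ between two frequency indices. The other $k_x=2k-1-k_h$ are *signal edges*, which carry $CC^*$ between two modulation slots.

The remaining $4k-2k_h$ filter legs carry factors bounded by $\sqrt\rho$. The remaining $4k-2k_x=2(k_h+1)$ slots carry leaves $(Cx)_q$ or $b_{\omega'}$.

**Step 2: averaging over the signs.** For a vector $s$ of independent uniform signs, the moment–cumulant formula reads

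$$\mathbb E\prod_{l=1}^{j}s_{i_l}=\sum_\pi\ \prod_{P\in\pi}\mathfrak c_{|P|}\,\mathbf 1\{i_l\text{ is constant on }P\}.$$

Here $\pi$ runs over partitions into blocks of even size, and $\sum_j\mathfrak c_jt^j/j!=\log\cosh t$. Since $\sum_j|\mathfrak c_j|t^j/j!=-\log\cos t$, the sum of the absolute values of the coefficients is at most $j!\sec1\le2\,j!$.

Apply this formula to $r$, to $\zeta$ and, in model (B), to $\xi$. A partition that puts both slots of an $E$ node in one block contributes zero, and we discard it. Split every block of the other partitions into pairs. Then *no slot is paired with the other slot of its node*.

Two kinds of constraint remain: equalities between different pairs of one block, and the inequalities at $E$ nodes. We remove them using

$$\mathbf 1\{i=i'\}=\mathbb E\,\phi_i\phi_{i'},\qquad \mathbf 1\{i\neq i'\}=1-\mathbb E\,\phi_i\phi_{i'},$$

with a fresh sign vector $\phi$ each time. This only introduces weights of modulus one on single indices, at a total cost of at most $2^{2k}$.

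Consequently $\mathbb E\|W\|^2$ is a linear combination of *diagrams*, with coefficients of total absolute value at most $8\cdot4^k((4k)!)^2\le(ck^8)^k$. A diagram has a *frequency vertex* for each node, a *time vertex* for each pair of modulation slots, and a vertex for each pair of noise slots. Its value is the sum, over one index per vertex, of the product of its edge matrices and vertex weights.

In model (B), a pair of leaves $(Cx)_q$ and $(Cx')_{q'}$ becomes a new *coefficient edge* between time vertices. Its matrix has the form

$$C_1YC_2^T,\qquad C_1,C_2\in\{C,\bar C\},\qquad Y\text{ diagonal}, \tag{10}$$

with $\|Y\|\le\rho/(n\lambda)$. Let $k_c$ be the number of coefficient edges, so $k_c=0$ in model (A). Every other leaf at a slot is bounded by $\sqrt{12\rho/n}$. We factor out

$$\rho^{2k-k_h}\,(12\rho/n)^{k_h+1}\,\lambda^{-k_c}. \tag{11}$$

Now all vertex weights are bounded by $1$, and all signal and coefficient edges have the form (10) with $\|Y\|\le1$. The bounds below hold for every choice of such weights.

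**Step 3: loops and clusters.** Each slot joins its node to its pair, with matrix $U$ or $I$. These connections form disjoint cycles, which we call *loops*. Every loop contains a time vertex and, by Step 2, at least two nodes. The number $\ell$ of loops is therefore at most $k$.

Consider one loop alone. Freeze the index at one vertex and sum over the others. The result is a diagonal entry of a product of contractions, so it has modulus at most $1$. At a frequency vertex it is at most $n/m$. Indeed, the first non-diagonal factor in each direction then contributes a row of $U$ or $\bar U$, and these rows have squared norm $n/m$.

Choose a maximal spanning forest on the set of loops. In model (A), use filter and signal edges. In model (B), use filter edges only. Suppose the forest has $j_h$ filter edges and $j_x$ signal edges. Call its components *clusters*, and let their number be $\chi=\ell-j_h-j_x$. In model (A), $\chi=1$.

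For a cluster $\mathcal C$, let $\Pi_{\mathcal C}$ be the product of a factor $n\Lambda_B$ for each of its filter edges and a factor $\Lambda$ for each of its signal edges. We claim:

(a) With one time vertex frozen, the value of the cluster is at most $\Pi_{\mathcal C}$.

(b) With two time vertices frozen, the resulting matrix has spectral norm at most $\Pi_{\mathcal C}$.

For (a), root the cluster at the loop containing the frozen vertex, and remove terminal loops one at a time. A terminal loop attached by a filter edge produces a weight on its parent bounded by $(n/m)\cdot m\Lambda_B$, by (6). One attached by a signal edge produces a weight bounded by $\Lambda$. The root loop contributes at most $1$.

For (b), each absolute row or column sum is a value of the kind in (a), with an extra unimodular weight at the second vertex. Schur's test finishes the proof. If the two vertices coincide, the matrix is diagonal and (a) applies directly.

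**Step 4: the edges outside the forest.** The rows of $B$ have squared norm $M$. By Grothendieck's inequality, each of the $k_h-j_h$ remaining filter edges can be replaced by bounded vertex weights at a cost of $2M$.

Let $\mathcal H$ be the multigraph whose vertices are the clusters and whose edges are the remaining signal edges and the coefficient edges. The tree of Step 1 connects all loops. By maximality, each filter edge has both ends in one cluster. So the signal edges alone connect $\mathcal H$, and

$$k_x-j_x-\chi+1\ge0. \tag{12}$$

The graph $\mathcal H$ has no bridge. In model (A) it has one vertex. In model (B), each modulation slot meets exactly one edge of $\mathcal H$. Each time vertex therefore meets two edge ends, and all degrees in $\mathcal H$ are even.

So $\mathcal H$ reduces to one cluster by deleting $k_x-j_x+k_c-\chi+1$ ears. At each deletion, sum over all indices in the inner clusters of the ear. By (10) and (b), the result is a matrix $C_1ZC_2^T$ between the two end vertices, with $\|Z\|\le\prod_{\text{inner }\mathcal C}\Pi_{\mathcal C}$. The rows of $C$ have squared norm at most $\lambda$. Grothendieck's inequality therefore replaces the ear by bounded vertex weights, at a cost of $2\lambda\prod_{\text{inner }\mathcal C}\Pi_{\mathcal C}$.

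By (a), the last cluster contributes at most $n\Pi_{\mathcal C}$.

**Step 5: collecting the factors.** Multiply (11) by

$$n\,(n\Lambda_B)^{j_h}\Lambda^{j_x}\,(2M)^{k_h-j_h}\,(2\lambda)^{k_x-j_x+k_c-\chi+1}.$$

The powers $\lambda^{\pm k_c}$ cancel, and each diagram is at most

$$c^k\rho^{2k+1}\Lambda_B^{j_h}\Lambda^{j_x}\Big(\frac Mn\Big)^{k_h-j_h}\lambda^{\,k_x-j_x-\chi+1}.$$

The last two exponents are nonnegative, by (12), and their sum is $2k-\ell\ge k$. Both bases are at most $\kappa\le1$. Also $j_h+j_x<k$ and $2k+1\le3k$. Each diagram is therefore at most $(c\,\Theta\kappa)^k$. Multiplying by the coefficient bound from Step 2 proves the lemma. ∎
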